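\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\CP{\mathbb{CP}}
\newcommand\Oscr{\mathscr O}
\newcommand\Hscr{\mathscr H}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\ddbar{i\partial\overline\partial}

\begin{document}

\title[Picard theorem for curves of positive genus]{Picard theorem and second main theorem for transcendental curves of positive genus in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\C^2$ be an irreducible closed complex curve of positive genus whose complement has finitely generated fundamental group. We prove that every nondegenerate holomorphic map $\D\times\C\to\C^2$ meets $A$, and we obtain a second main theorem with truncation at level one. The curve may be singular, and its growth is arbitrary. The same holds for every closed curve whose intersection with some ball is irreducible and of positive genus. In particular, the complement of such a curve is not Oka and contains no Fatou--Bieberbach domain.
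\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

In this paper, we show that the topology of a closed complex curve in $\C^2$ can by itself force a theorem of Picard type, and thereby the failure of the Oka principle for maps to its complement.

Forstneri\v c \cite{F-families} constructed families of holomorphic maps from varying open Riemann surfaces to Oka manifolds, and he asked which global properties, such as properness and embeddedness, can be achieved in families. In the plane, embeddedness is a problem already for one surface: it is unknown whether every open Riemann surface embeds properly in $\C^2$ (see \cite[Chapter 9]{F-book}). Intersections of curves in $\C^2$ are stable, so one would like to avoid them by applying the Oka principle in the complement of what has already been constructed. This is possible for compact pieces of curves, since the complement of a compact polynomially convex set in $\C^2$ is Oka by Kusakabe \cite{Kusakabe}. Our subject is the corresponding question for closed curves.

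A holomorphic map between connected complex surfaces is \emph{nondegenerate} if it has rank two somewhere. Every Oka surface receives a nondegenerate map from $\C^2$. For algebraic curves, the theory of Carlson and Griffiths \cite{CG} and of Sakai \cite{Sakai} shows that such a map can omit only very special curves. This theory relies on a compactification in which the curve remains analytic, so it does not apply to transcendental curves. Among these, both extremes occur. The complement of the graph of a meromorphic function is dominable by $\C^2$ (Buzzard and Lu \cite{BL}), while Buzzard and Forn\ae ss \cite{BF} constructed an embedded line with hyperbolic complement. In the latter example, hyperbolicity is built in by an induction that controls the curve near infinity. The hypotheses of our results are topological.

By a \emph{curve} we mean a reduced closed complex subvariety of pure dimension one. The \emph{genus} of an irreducible curve is the genus of its normalisation, which may be infinite. Given an integer $g\ge1$, we consider the following conditions on a curve $A\subset\C^2$.
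\begin{enumerate}
\item[(a$_g$)] $A$ is irreducible of genus at least $g$, and $\pi_1(\C^2\setminus A)$ is finitely generated.
\item[(b$_g$)] There is an open ball $B\subset\C^2$ such that $A\cap B$ is irreducible of genus at least $g$.
\end{enumerate}
Let $\D$ denote the unit disc. Our first main result is the following.

\begin{theorem}\label{th:Picard}
If a curve $A\subset\C^2$ satisfies {\rm (a$_1$)} or {\rm (b$_1$)}, then the image of every nondegenerate holomorphic map $\psi:\D\times\C\to\C^2$ intersects $A$.

If $A$ is also smooth, there is an integer $k$ such that, for every such $\psi$, the divisor $\psi^*A$ has a component of multiplicity less than $k$.
\end{theorem}

Thus, no holomorphic family of entire curves avoiding $A$ sweeps out an open set. The assumption on the genus cannot be omitted, as the graphs mentioned above show. Closedness is essential too, because the intersection of $A$ with any closed ball is polynomially convex and hence has Oka complement. Note that condition (b$_1$) puts no restriction on $A$ outside a single ball.

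\begin{corollary}\label{cor:Oka}
Let $A\subset\C^2$ be a curve satisfying {\rm (a$_1$)} or {\rm (b$_1$)}.
\begin{enumerate}[\rm (i)]
\item $\C^2\setminus A$ is not an Oka manifold.
\item $A$ intersects every Fatou--Bieberbach domain in $\C^2$.
\item Every $\C$-complete holomorphic vector field on $\C^2$ tangent to $A$ vanishes identically.
\item If $A$ is smooth, its inclusion does not extend to an injective holomorphic map $A\times\C\to\C^2$.
\end{enumerate}
\end{corollary}

Part (iv) concerns the Runge tubes of Forstneri\v c and Wold \cite{FW}. They showed that the inclusion of a smooth curve $A$ can be approximated on compacts by the zero sections of embeddings $A\times\C\hookrightarrow\C^2$. For the curves considered here, approximation cannot be replaced by equality.

Our second main result is quantitative. Given a function $v$ on $\C^2$, let $M(r,v)$ be its mean value on the sphere of radius $r$ centred at $0$. For a curve $E\subset\C^2$ with a reduced equation $P=0$, and a meromorphic map $\Psi:\C^2\dashrightarrow\CP^2$ with a reduced representation $[\Psi_0:\Psi_1:\Psi_2]$, put
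\[
 N(r,E)=M\bigl(r,\log|P|^2\bigr),\qquad
 T(r,\Psi)=M\Bigl(r,\log\sum_j|\Psi_j|^2\Bigr).
\]
These counting and characteristic functions are well defined up to additive constants. We take $P=1$ if $E$ is empty.

\begin{theorem}\label{th:SMT}
Let $A\subset\C^2$ be a curve satisfying {\rm (a$_1$)} or {\rm (b$_1$)}. There are a meromorphic map $\Phi:\C^2\dashrightarrow\CP^2$ of generic rank two and a constant $C$ such that every nondegenerate holomorphic map $\psi:\C^2\to\C^2$ satisfies
\[
 T(r,\Phi\circ\psi)\le C\,N\bigl(r,\psi^{-1}(A)\bigr)+O(\log r)
\]
as $r\to\infty$ outside a set of finite measure. Here $\psi^{-1}(A)$ is counted without multiplicities.

In particular, if $\psi^{-1}(A)$ is algebraic, then there is an integer $d$ such that almost every point has at most $d$ preimages under $\psi$.
\end{theorem}

The last assertion is an analogue of the big Picard theorem. Both theorems rest on the following existence result. Let $F\in\Oscr(\C^2)$ generate the ideal of $A$, let $dV$ be the Lebesgue measure, and for $0<s<1$ set
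\[
 \Hscr_s=\Bigl\{G\in\Oscr(\C^2):\int_{\C^2}|G|^2|F|^{2s-2}\,dV<\infty\Bigr\}.
\]

\begin{theorem}\label{th:forms}
Let $A\subset\C^2$ be a curve satisfying {\rm (a$_g$)} or {\rm (b$_g$)} for some $g\ge1$.
\begin{enumerate}[\rm (i)]
\item $\dim\Hscr_s\ge g$ for all sufficiently small $s>0$.
\item There are an integer $k\ge1$ and nonzero functions $R_0,R_1,R_2\in\Oscr(\C^2\setminus A)$ such that $\int|R_j|^{2/k}dV<\infty$ for $j=0,1,2$ and the map $\Phi=[R_0:R_1:R_2]$ has generic rank two.
\end{enumerate}
\end{theorem}

The spaces $\Hscr_s$ take the place of the adjoint linear systems of an algebraic curve, and part (ii) says that $\C^2\setminus A$ behaves like a surface of logarithmic general type. The essential point is that the integrals contain no auxiliary weight at infinity.

Several ideas in the proofs come from earlier work. The study of a plane curve through holomorphic forms on cyclic covers goes back to Zariski; see Libgober \cite{Libgober}. Lemma \ref{lem:Alexander} is an argument of Milnor \cite{Milnor}, and formula \eqref{eq:square} reflects the familiar behaviour of the Tristram--Levine form of a knot near the trivial character. Integrable pluricanonical forms on open manifolds were studied by Sakai \cite{Sakai}. The passage from $L^2$ to $L^{1/2}$ extension is due to Berndtsson and P\u aun \cite{BP}, and the last step in the proof of Theorem \ref{th:SMT} follows the scheme of \cite{CG}.

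We do not settle the embedding problem in $\C^2$, and we do not know whether the assumption on the fundamental group in (a$_g$) can be removed; see Problem \ref{prob:final}.

The paper has four further sections. In Section \ref{sec:Hodge} we bound the self-intersection number of a cycle in $\C^2\setminus A$ by the periods of square integrable holomorphic forms. In Section \ref{sec:handles} we obtain cycles of positive self-intersection from the handles of $A$ and prove Theorem \ref{th:forms} (i). Part (ii) is proved in Section \ref{sec:extension}. In Section \ref{sec:proofs} we push a finite measure forward to $\CP^2$ and solve a Monge--Amp\`ere equation there. This replaces the missing compactification and yields the remaining results.

\section{A Hodge inequality on the complement of a curve}\label{sec:Hodge}

Write $z=(z_1,z_2)$, $dz=dz_1\wedge dz_2$ and $Y=\C^2\setminus A$. Consider the infinite cyclic covering
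\[
 \wt Y=\{(z,v)\in Y\times\C:e^v=F(z)\}\longrightarrow Y,
\]
and let $\tau$ denote pullback by the deck transformation $(z,v)\mapsto(z,v-2\pi i)$. Given $\lambda\in\C$ with $|\lambda|=1$, a differential form $\eta$ on $\wt Y$ is called a \emph{$\lambda$-form} if $\tau\eta=\lambda\eta$. Equivalently, $\eta$ is a form on $Y$ with values in a flat Hermitian line bundle, and its support is understood as a subset of $Y$.

If $\eta$ and $\eta'$ are $\lambda$-forms, then $\eta\wedge\ol{\eta'}$ is an ordinary form on $Y$. For a holomorphic $\lambda$-form $\Theta$ of degree two we put $\|\Theta\|^2=\int_Y\Theta\wedge\ol\Theta$. For a compactly supported $\lambda$-form $\eta$ of degree two we put
\[
 p(\eta)=\sup\Bigl\{\Bigl|\int_Y\eta\wedge\ol\Theta\Bigr|:
 \Theta\text{ is a holomorphic $\lambda$-form},\ \|\Theta\|\le1\Bigr\}.
\]
Since $\ol\eta$ is a $\bar\lambda$-form, $p(\ol\eta)$ is defined using holomorphic $\bar\lambda$-forms.

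\begin{lemma}\label{lem:Hodge}
Every smooth closed compactly supported $\lambda$-form $\eta$ of degree two satisfies
\[
 \int_Y\eta\wedge\ol\eta\le p(\eta)^2+p(\ol\eta)^2.
\]
\end{lemma}

\begin{proof}
Give $Y$ the K\"ahler metric induced by the proper embedding $z\mapsto(z,1/F(z))\in\C^3$. It is complete and has infinite volume. We use the following standard facts on forms with values in a flat Hermitian bundle over a complete K\"ahler manifold (see \cite[Chapters VI and VIII]{Demailly}). A harmonic $L^2$ form is closed. A closed $L^2$ form is the sum of a harmonic $L^2$ form and an $L^2$ limit of differentials of smooth compactly supported forms. The Laplacian commutes with the projections to the bidegrees and with the contraction $\Lambda$ by the K\"ahler form.

Write $\eta=h+\lim_nd\beta_n$ accordingly. By Stokes' theorem,
\begin{equation}\label{eq:same}
 \int_Y\eta\wedge\ol\varphi=\int_Yh\wedge\ol\varphi
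\end{equation}
for every smooth closed $L^2$ $\lambda$-form $\varphi$ of degree two. Taking $\varphi=\eta$ and $\varphi=h$ gives $\int\eta\wedge\ol\eta=\int h\wedge\ol h$.

The components $h^{2,0},h^{1,1},h^{0,2}$ are harmonic and in $L^2$, hence closed. In particular, $\Theta=h^{2,0}$ and $\Theta'=\ol{h^{0,2}}$ are holomorphic. The section $\Lambda h^{1,1}$ is harmonic and in $L^2$, hence parallel. Its norm is therefore constant, and it vanishes because the volume is infinite. Thus $h^{1,1}$ is primitive, so $h^{1,1}\wedge\ol{h^{1,1}}\le0$ pointwise. It follows that
\[
 \int_Y\eta\wedge\ol\eta\le\|\Theta\|^2+\|\Theta'\|^2 .
\]
By \eqref{eq:same} we have $\|\Theta\|^2=\int\eta\wedge\ol\Theta\le p(\eta)\|\Theta\|$, so $\|\Theta\|\le p(\eta)$. Likewise, $\|\Theta'\|\le p(\ol\eta)$.
\end{proof}

\section{Handles of the curve and square integrable forms}\label{sec:handles}

In this section we prove Theorem \ref{th:forms} (i). Set $\Omega=\C^2$ in case (a$_g$) and $\Omega=B$ in case (b$_g$). Let $Y_0=\Omega\setminus A$, and let $\wt Y_0\subset\wt Y$ be its preimage. In both cases $A\cap\Omega$ is irreducible and $\pi_1(Y_0)$ is finitely generated. For a ball, the latter holds because a relatively compact semianalytic set has the homotopy type of a finite complex.

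\begin{lemma}\label{lem:Alexander}
The operator $1-\tau$ is injective on $H^3_c(\wt Y_0;\C)$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, it suffices to show that $1-t$ is injective on $\mathcal M=H_1(\wt Y_0;\C)$, where $t$ generates the deck group. Since $\Omega$ is contractible and $A\cap\Omega$ is irreducible,
\[
 H_1(Y_0;\C)\cong H_2(\Omega,Y_0;\C)\cong H^2_c(A\cap\Omega;\C)\cong\C .
\]
The function $F$ has winding number one on a small loop around $A$, so $\wt Y_0$ is connected. In the exact sequence of the covering
\[
 \mathcal M\xrightarrow{\,1-t\,}\mathcal M\longrightarrow H_1(Y_0;\C)
 \longrightarrow H_0(\wt Y_0;\C)\longrightarrow0,
\]
the map onto $H_0(\wt Y_0;\C)$ is therefore an isomorphism, so $1-t$ is surjective. Since $\pi_1(Y_0)$ is finitely generated, $\mathcal M$ is a finitely generated module over the Noetherian ring $\C[t,t^{-1}]$. A surjective endomorphism of such a module is injective.
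\end{proof}

\begin{proof}[Proof of Theorem \ref{th:forms} {\rm (i)}]
The Riemann surface $A_{\rm reg}\cap\Omega$ has genus at least $g$. Hence it carries compactly supported closed real $1$-forms $a_1,b_1,\ldots,a_g,b_g$ with $\int a_j\wedge b_l=\delta_{jl}$ and $\int a_j\wedge a_l=\int b_j\wedge b_l=0$. The Hermitian form
\[
 q(\alpha)=i\int_A\alpha\wedge\ol\alpha
\]
is positive definite on the $g$-dimensional complex space $E$ spanned by the forms $a_j+ib_j$.

Choose an open set $U\Subset A_{\rm reg}\cap\Omega$ containing their supports. Since $dF\ne0$ on $A_{\rm reg}$, there are $\delta>0$, an open set $\mathcal N\subset\Omega$, and a smooth retraction $\pi:\mathcal N\to U$ such that $(\pi,F):\mathcal N\to U\times\delta\D$ is an orientation preserving diffeomorphism. We write $\alpha$ also for $\pi^*\alpha$. Let $\chi$ be a smooth real function of $|F|$ on $\mathcal N$ which equals $1$ near $F=0$ and vanishes where $|F|\ge\delta/2$. For $\alpha\in E$, the form $\chi\alpha$ extends by zero to a smooth compactly supported form on $\C^2$. Its differential $d\chi\wedge\alpha$ has compact support in $Y_0$.

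\smallskip
\emph{Step 1: Construction of closed $\lambda$-forms.}
Let $\rho$ be a smooth real function of $\operatorname{Im}v$ which equals $0$ for $\operatorname{Im}v\le0$ and $1$ for $\operatorname{Im}v\ge1$. The function $\kappa=\rho-\tau\rho$ has compact support in $\operatorname{Im}v$, and $\sum_{n\in\mathbb Z}\tau^n\kappa=1$. The forms $\kappa\,d\chi\wedge\alpha$ and
\[
 \xi=d\rho\wedge d\chi\wedge\alpha
\]
have compact support in $\wt Y_0$, and
\[
 d\xi=0,\qquad d(\kappa\,d\chi\wedge\alpha)=(1-\tau)\xi.
\]
By Lemma \ref{lem:Alexander}, $\xi=d\beta$ for a smooth $2$-form $\beta$ with compact support in $\wt Y_0$. We choose $\beta$ to depend linearly on $\alpha\in E$. The form
\[
 \eta=\kappa\,d\chi\wedge\alpha-(1-\tau)\beta
\]
is then closed and compactly supported on $\wt Y$.

Put $\lambda=e^{-2\pi is}$. For a form $\varphi$ on whose support $\operatorname{Im}v$ is bounded, the locally finite sum $\varphi_\lambda=\sum_n\lambda^{-n}\tau^n\varphi$ is a $\lambda$-form. In particular,
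\begin{equation}\label{eq:eta}
 \eta_\lambda=\kappa_\lambda\,d\chi\wedge\alpha-(1-\lambda)\beta_\lambda
\end{equation}
is a closed $\lambda$-form. It is supported in a compact set $K\subset Y$ independent of $s$ and $\alpha$, and $\eta_1=d\chi\wedge\alpha$. All error terms below refer to $s\to0$ and are uniform for $\alpha\in E$ with $q(\alpha)=1$.

\smallskip
\emph{Step 2: The self-intersection number.}
We claim that
\begin{equation}\label{eq:square}
 \int_Y\eta_\lambda\wedge\ol{\eta_\lambda}=2\pi s\,q(\alpha)+O(s^2).
\end{equation}
The first term in \eqref{eq:eta} has zero product with its conjugate, since $d\chi\wedge d\chi=0$. Also, $1-\bar\lambda=-2\pi is+O(s^2)$. Hence the left side of \eqref{eq:square} equals
\[
 -2\operatorname{Re}(-2\pi is\,I)+O(s^2),\qquad
 I=\int_Yd\chi\wedge\alpha\wedge\ol{\beta_1}.
\]
The form $\beta_1$ has compact support in $Y$, and $d\beta_1=\sigma\wedge d\chi\wedge\alpha$, where $\sigma=(d\rho)_1$ is the pullback under $\arg F$ of a real $1$-form of integral one on the circle. Stokes' theorem gives
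\[
 I=\int_Y\chi\,\alpha\wedge d\ol{\beta_1}
 =\int_U\alpha\wedge\ol\alpha\ \cdot\int_{\delta\D}\chi\,\sigma\wedge d\chi .
\]
The last integral equals $-\int_0^\delta\chi\chi'\,dr=1/2$. Thus $I=-iq(\alpha)/2$, which proves \eqref{eq:square}.

\smallskip
\emph{Step 3: Periods of holomorphic $\bar\lambda$-forms.}
We claim that
\begin{equation}\label{eq:small}
 p(\ol{\eta_\lambda})=O(s).
\end{equation}
A holomorphic $\bar\lambda$-form of degree two can be written as $\Theta'=Ge^{-sv}dz$ with $G\in\Oscr(Y)$. Suppose that
\[
 \|\Theta'\|^2=4\int|G|^2|F|^{-2s}dV\le1.
\]
Then $G$ is locally square integrable on $\C^2$, so it is entire. Moreover, its $L^2$ norm on $K$ is bounded independently of $s\in(0,1)$.

The form $e^{-sv}\eta_\lambda$ is an ordinary form on $Y$, supported in $K$ and smooth in $s$, so it equals $d\chi\wedge\alpha+O(s)$ uniformly. Therefore
\[
 \int_Y\eta_\lambda\wedge\Theta'
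 =\int_{\C^2}d\bigl(\chi\alpha\wedge G\,dz\bigr)+O(s)=O(s),
\]
which is \eqref{eq:small}.

\smallskip
\emph{Step 4: Conclusion.}
By Lemma \ref{lem:Hodge}, \eqref{eq:square} and \eqref{eq:small}, for all sufficiently small $s>0$ we have
\[
 p(\eta_\lambda)^2\ge2\pi s-O(s^2)>0\quad\text{whenever }q(\alpha)=1.
\]
The square integrable holomorphic $\lambda$-forms are the forms $Ge^{(s-1)v}dz$ with $G\in\Hscr_s$; as in Step 3, square integrability forces $G$ to be entire. If $\dim\Hscr_s<g$, then for some $\alpha\in E\setminus\{0\}$ the form $\eta_\lambda$ would pair to zero with all of them, contrary to the last inequality.
\end{proof}

\begin{remark}\label{rem:hypothesis}
Apart from the existence of handles, conditions (a$_g$) and (b$_g$) were used only to obtain the forms $\beta$. Up to sign, $\xi$ is Poincar\'e dual to a lift of the cycle dual to $\alpha$, pushed off $A$ in the direction $F>0$. Hence all our results hold with $g=1$ as soon as $A_{\rm reg}$ contains two loops with nonzero intersection number whose lifted push-offs vanish in $H_1(\wt Y;\C)$.
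\end{remark}

\section{Integrable holomorphic functions on the complement}\label{sec:extension}

In this section we prove Theorem \ref{th:forms} (ii). Part (i) supplies one nonconstant ratio of forms. A second one is found on a level curve of the first and then extended.

\begin{lemma}\label{lem:curve}
Let $\theta$ be a nowhere vanishing square integrable holomorphic $1$-form on a connected open Riemann surface $X$. There is a nonconstant function $h\in\Oscr(X)$ with $\int_X|h|^{1/2}\,i\theta\wedge\ol\theta<\infty$.
\end{lemma}

\begin{proof}
If $X$ has a square integrable holomorphic $1$-form $\theta'$ which is not a constant multiple of $\theta$, take $h=\theta'/\theta$. Assume that there is no such form.

For a closed compactly supported $1$-form $\alpha$ with harmonic projection $\gamma$ we have
\[
 i\int\alpha\wedge\ol\alpha=i\int\gamma\wedge\ol\gamma
 \le i\int\gamma^{1,0}\wedge\ol{\gamma^{1,0}}.
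\]
Hence the space of square integrable holomorphic $1$-forms has dimension at least the genus, and $X$ has genus at most one. The surface $X$ is not planar, since the Bergman space of a plane domain is either trivial or infinite dimensional \cite{Wiegerinck}.

Thus $X$ has genus one. By the classical extension theorem for surfaces of finite genus, it is a domain in a compact torus $\C/L$, and we may assume that it omits $0$. Then $\theta$ is a constant multiple of $d\zeta$, where $\zeta$ is the coordinate on $\C$. The Weierstrass function $h=\wp$ has the required property because $|\wp(\zeta)|^{1/2}=O(|\zeta|^{-1})$ near $0$.
\end{proof}

We use the Ohsawa--Takegoshi theorem in its original form \cite{OT}. Let $W$ be a Stein surface, let $\varphi$ be plurisubharmonic on $W$, let $0$ be a regular value of $f\in\Oscr(W)$, and let $\vartheta$ be a holomorphic $1$-form on $V=f^{-1}(0)$ for which the right side below is finite. Then there is a holomorphic $2$-form $\Xi$ on $W$, equal to $\vartheta\wedge df$ along $V$, such that
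\begin{equation}\label{eq:OT}
 \int_W\frac{e^{-\varphi}}{(1+|f|^2)^2}\,\Xi\wedge\ol\Xi
 \le C_0\int_Ve^{-\varphi}\,i\vartheta\wedge\ol\vartheta .
\end{equation}
The constant $C_0$ is absolute. The next lemma follows by the argument of \cite{BP}.

\begin{lemma}\label{lem:extension}
Let $\Theta$ be a nowhere vanishing holomorphic $2$-form on a Stein surface $Z$, and let $0$ be a regular value of $f\in\Oscr(Z)$. Write $\Theta=\theta\wedge df$ along $V=f^{-1}(0)$, and put $\nu=(1+|f|^2)^{-2}\,\Theta\wedge\ol\Theta$. Every $h\in\Oscr(V)$ with
\[
 a:=\int_V|h|^{1/2}\,i\theta\wedge\ol\theta<\infty
\]
extends to a function $H\in\Oscr(Z)$ with $\int_Z|H|^{1/2}\nu<\infty$.
\end{lemma}

\begin{proof}
Let $W\Subset Z$ be a Stein open set. Let $I_W$ be the infimum of $\int_W|H|^{1/2}\nu$ over all holomorphic extensions $H$ of $h|_{V\cap W}$ to $W$. It is finite by Cartan's extension theorem.

Given such an $H$ with finite integral and $\epsilon>0$, apply \eqref{eq:OT} to $\vartheta=h\theta$ and $\varphi=\frac34\log(|H|^2+\epsilon)$. This gives an extension $H'$ with $\int_W|H'|^2e^{-\varphi}\nu\le C_0a$. By H\"older's inequality,
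\[
 I_W\le\int_W|H'|^{1/2}\nu
 \le(C_0a)^{1/4}\Bigl(\int_W(|H|^2+\epsilon)^{1/4}\nu\Bigr)^{3/4}.
\]
Letting $\epsilon\to0$ and taking the infimum over $H$ gives $I_W\le C_0a$.

Now exhaust $Z$ by such sets, and choose on each an extension with integral at most $C_0a+1$. These extensions are locally uniformly bounded by the submean value inequality. The limit of a convergent subsequence has the required properties by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:forms} {\rm (ii)}]
By part (i), there are an integer $m\ge3$ and nonzero functions $G_1\in\Hscr_{1/m}$ and $G_2\in\Hscr_{2/m}$. The cyclic covering
\[
 S=\{(z,u)\in Y\times\C:u^m=F(z)\}
\]
of $Y$ is a connected Stein surface. Put
\[
 \Gamma=G_1u^{1-m},\qquad\Theta=\Gamma\,dz,\qquad f=uG_2/G_1 .
\]
The forms $\Theta$ and $f\Theta$ are holomorphic on $S$, and the choice of $G_1$ and $G_2$ gives
\begin{equation}\label{eq:finite}
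 \int_S(1+|f|^2)\,\Theta\wedge\ol\Theta<\infty .
\end{equation}
The function $f$ is holomorphic on the connected Stein surface $Z=S\setminus\{\Gamma=0\}$. It is nonconstant, since a generator of the deck group multiplies it by $e^{2\pi i/m}$.

By \eqref{eq:finite} and the theorems of Sard and Fubini, $f|_Z$ has a regular value $c$ with nonempty fibre $V$ on which the form $\theta=\Theta/df$ is square integrable. Since $Z$ is Stein, $V$ has no compact components. Define $h$ on one component of $V$ by Lemma \ref{lem:curve}, and let $h=0$ on the others. Lemma \ref{lem:extension}, applied to $f-c$, gives an extension $H\in\Oscr(Z)$ satisfying
\begin{equation}\label{eq:H}
 \int_Z\frac{|H|^{1/2}}{(1+|f|^2)^2}\,\Theta\wedge\ol\Theta<\infty,
 \qquad df\wedge dH\not\equiv0 .
\end{equation}
The second property holds because $H$ is nonconstant on a component of $V$.

Decompose $H$ into eigenfunctions of the deck group. Each summand satisfies the first condition in \eqref{eq:H}, and at least one satisfies the second. We may therefore assume that $H$ is an eigenfunction.

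We claim that $H\Gamma^{16}$ extends holomorphically to $S$. Near a smooth point of the set $\{\Gamma=0\}$, choose coordinates $(x,y)$ in which $\Gamma$ is a unit times $x^n$, where $n\ge1$. Then $f=O(|x|^{-n})$, so the measure in \eqref{eq:H} has density at least a positive constant times $|x|^{6n}$. The submean value inequality on bidiscs of radius $|x|/2$ in the first variable and of fixed radius in the second gives $|H|^{1/2}=O(|x|^{-6n-2})$. Since $12n+4\le16n$, the function $H\Gamma^{16}$ is locally bounded. The claim follows from the extension theorems of Riemann and Hartogs.

The functions
\[
 R_0=\Gamma^{16m},\qquad R_1=(f\Gamma^{16})^m,\qquad R_2=(H\Gamma^{16})^m
\]
are holomorphic on $S$ and invariant under the deck group, so they descend to $Y$. The map $[R_0:R_1:R_2]=[1:f^m:H^m]$ has generic rank two by \eqref{eq:H}.

Take $k=16m$. It remains to see that $1$, $|f|^{1/8}$ and $|H|^{1/8}$ are integrable with respect to $\Theta\wedge\ol\Theta$. For the first two this follows from \eqref{eq:finite}. For the third, write
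\[
 |H|^{1/8}=\Bigl(\frac{|H|^{1/2}}{(1+|f|^2)^2}\Bigr)^{1/4}
 \Bigl((1+|f|^2)^{2/3}\Bigr)^{3/4}
\]
and apply H\"older's inequality together with \eqref{eq:finite} and \eqref{eq:H}.
\end{proof}

\section{The Picard theorem and the second main theorem}\label{sec:proofs}

Let $k$, $R_j$ and $\Phi$ be given by Theorem \ref{th:forms} (ii). By the submean value inequality and the integrability of $|R_j|^{2/k}$, each $R_j$ has at most a pole of order less than $k$ along $A_{\rm reg}$. Hence $F^{k-1}R_j$ is entire, and $\Phi$ is meromorphic on $\C^2$.

Let $\omega$ be the Fubini--Study form on $\CP^2$, given in homogeneous coordinates by $\ddbar\log\sum_j|\zeta_j|^2$. After multiplying the functions $R_j$ by a common constant, we may assume that the measure
\[
 \mu=\Bigl(\sum_j|R_j|^2\Bigr)^{1/k}dV
\]
has total mass $\int_{\CP^2}\omega^2$. Since $\Phi$ is locally biholomorphic outside a proper analytic set, the pushforward $\Phi_*\mu$ is absolutely continuous. Its density is a sum of nonnegative terms, one for each preimage. Regarding it as a form of top degree, we therefore have
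\begin{equation}\label{eq:pushpull}
 \Phi^*(\Phi_*\mu)\ge\mu\quad\text{almost everywhere}.
\end{equation}
This does not require the fibres of $\Phi$ to be finite.

Choose smooth positive volume forms $\nu_n$ on $\CP^2$ of the same total mass which converge to $\Phi_*\mu$ in $L^1$ and almost everywhere. By Yau's theorem \cite{Yau}, there are smooth functions $u_n$ on $\CP^2$ with
\[
 \omega+\ddbar u_n>0,\qquad(\omega+\ddbar u_n)^2=\nu_n,\qquad\max u_n=0 .
\]
The $\omega$-plurisubharmonic functions with maximum zero form a compact set in $L^1$. Passing to a subsequence, we may assume that $u_n$ converges almost everywhere to an integrable function $u\le0$. We fix this function.

Let $D\subset\C^2$ be a domain, and let $\psi:D\to\C^2$ be a nondegenerate holomorphic map with Jacobian determinant $J_\psi$. The functions
\[
 Q_j=(R_j\circ\psi)\,J_\psi^k,\qquad j=0,1,2,
\]
are meromorphic on $D$, with poles only in $\psi^{-1}(A)$.

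\begin{lemma}\label{lem:MA}
Suppose that $P\in\Oscr(D)$ is not identically zero and that the functions $P^kQ_j$ are holomorphic. Set $\ell=\log\sum_j|P^kQ_j|^2$. Then $\ell+u\circ\Phi\circ\psi$ agrees almost everywhere with a plurisubharmonic function $w\not\equiv-\infty$ satisfying
\begin{equation}\label{eq:key}
 w\le\ell,\qquad\Delta w\ge c\,\frac{e^{\ell/2k}}{|P|}.
\end{equation}
The second inequality holds in the sense of distributions, and $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\Psi=\Phi\circ\psi$ and $w_n=\ell+u_n\circ\Psi$. Outside a proper analytic subset of $D$, the map $\Psi$ is locally biholomorphic and $\ddbar w_n=\Psi^*(\omega+\ddbar u_n)$. The inequality between the arithmetic and geometric means of the eigenvalues of this form gives
\begin{equation}\label{eq:AMGM}
 \Delta w_n\ge c\,(\Psi^*\nu_n/dV)^{1/2}.
\end{equation}
Since $w_n\le\ell$, the function $w_n$ extends plurisubharmonically to $D$. Its Laplacian is a positive measure, so \eqref{eq:AMGM} holds on all of $D$.

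The functions $w_n$ are locally uniformly bounded above and converge almost everywhere to the almost everywhere finite function $\ell+u\circ\Psi$. Hence they converge in $L^1_{\rm loc}$ to a plurisubharmonic function $w\le\ell$. Fatou's lemma and \eqref{eq:pushpull} yield
\[
 \Delta w\ge c\,\bigl(\Psi^*(\Phi_*\mu)/dV\bigr)^{1/2}\ge c\,(\psi^*\mu/dV)^{1/2}.
\]
Finally, $\psi^*\mu/dV=(\sum_j|Q_j|^2)^{1/k}=e^{\ell/k}/|P|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Picard}]
Suppose that $\psi:\D\times\C\to\C^2$ is nondegenerate and violates one of the conclusions. Then the functions $Q_j$ are holomorphic. This is clear if $\psi$ omits $A$. If $A$ is smooth, then $dz/F$ is locally a holomorphic multiple of $(dF/F)\wedge dy$ for some holomorphic function $y$, so $J_\psi/(F\circ\psi)$ has at most simple poles. Hence
\[
 Q_j=\bigl((F^{k-1}R_j)\circ\psi\bigr)\,(F\circ\psi)\,
 \Bigl(\frac{J_\psi}{F\circ\psi}\Bigr)^k
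\]
is holomorphic if all components of $\psi^*A$ have multiplicity at least $k$. Thus Lemma \ref{lem:MA} applies with $P=1$ and gives a function $w$ with
\begin{equation}\label{eq:KO}
 \Delta w\ge c\,e^{w/2k}.
\end{equation}

We recall why every subharmonic solution of \eqref{eq:KO} on the ball $\{|x|<2\}\subset\C^2$ satisfies $w(0)\le C_1$, where $ce^{C_1/2k}=32k$. By Jensen's inequality, the standard regularisations $w_\epsilon\ge w$ also satisfy \eqref{eq:KO}. The function
\[
 b(x)=C_1-4k\log(1-|x|^2)
\]
tends to $+\infty$ at the unit sphere, and $\Delta b\le32k(1-|x|^2)^{-2}=ce^{b/2k}$. At a maximum point of $w_\epsilon-b$ in the unit ball we have $\Delta w_\epsilon\le\Delta b$, and hence $w_\epsilon\le b$. It follows that $w(0)\le w_\epsilon(0)\le b(0)=C_1$.

Fix $a\in\D\times\C$ and $r>0$ with $|a_1|+2r<1$. For $R>0$, let $L(x)=(a_1+rx_1,a_2+Rx_2)$. The function which Lemma \ref{lem:MA} associates to $\psi\circ L$ is $w\circ L+2k\log(rR)$. Therefore
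\[
 w(a)+2k\log(rR)\le C_1 .
\]
Letting $R\to\infty$ gives $w(a)=-\infty$. Since $a$ was arbitrary, this contradicts Lemma \ref{lem:MA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Oka}]
If any of the four assertions failed, there would be a nondegenerate holomorphic map $\D\times\C\to Y$. For (i) and (ii), restrict a nondegenerate map $\C^2\to Y$. For (iii), apply the flow, which preserves $Y$, to a small disc in $Y$ transverse to the vector field. For (iv), compose the extension with $(x,\zeta)\mapsto(x,e^\zeta)$, where $x$ ranges over a disc in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SMT}]
Let $P=0$ be a reduced equation of $\psi^{-1}(A)$, and write $N(r)=M(r,\log|P|^2)$. On any closed ball, the fibres of $\psi$ have a uniformly bounded number of connected components \cite[Theorem 3.14]{BM}, and almost every fibre is finite by Sard's theorem. Since $\mu$ has finite mass, the change of variables formula shows that $\psi^*\mu$ is locally integrable. Hence the poles of $Q_j$ have order less than $k$, so $P^kQ_j$ is entire and Lemma \ref{lem:MA} applies.

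Set
\[
 E(r)=M\bigl(r,e^{\ell/2k}/|P|\bigr),\qquad
 J(r)=\int_0^rt^3E(t)\,dt,\qquad I(r)=\int_1^rt^{-3}J(t)\,dt .
\]
The Green--Jensen formula in $\mathbb R^4$ and \eqref{eq:key} give
\begin{equation}\label{eq:Jensen}
 cI(r)\le M(r,w)-M(1,w)\le M(r,\ell)+O(1).
\end{equation}
The functions $I$ and $J$ are positive, increasing and locally absolutely continuous on $[2,\infty)$, so $I'/I^2$ and $J'/J^2$ are integrable there. Outside a set of finite measure we thus have $I'\le I^2$ and $J'\le J^2$, and consequently
\[
 E=r^{-3}J'\le r^{-3}J^2=r^3(I')^2\le r^3I^4 .
\]
For these $r$, concavity of the logarithm and \eqref{eq:Jensen} yield
\[
 \frac1kM(r,\ell)-N(r)\le2\log E(r)\le8\log^+M(r,\ell)+O(\log r).
\]
Absorbing the first term on the right gives $M(r,\ell)\le2kN(r)+O(\log r)$.

The entire functions $P^kQ_j$ represent the map $\Phi\circ\psi$. The logarithm of the modulus of their common factor has nondecreasing spherical means, so $T(r,\Phi\circ\psi)\le M(r,\ell)+O(1)$. This proves the stated inequality with $C=2k$.

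If $\psi^{-1}(A)$ is algebraic, then $N(r)=O(\log r)$. By monotonicity, $T(r,\Phi\circ\psi)=O(\log r)$ for all large $r$, so $\Phi\circ\psi$ is a rational map. It has generic rank two, and hence a finite degree $d$. For almost every $y\in\C^2$, the set $\psi^{-1}(y)$ lies in a generic fibre of $\Phi\circ\psi$, so it has at most $d$ points.
\end{proof}

We close with two questions left open by these results.

\begin{problem}\label{prob:final}
Let $A\subset\C^2$ be an irreducible curve of positive genus.
\begin{enumerate}[\rm (a)]
\item Does Theorem \ref{th:Picard} hold for $A$ without any further assumption? By the proof of Lemma \ref{lem:Alexander} and Remark \ref{rem:hypothesis}, in a counterexample the operator $1-t$ would be surjective but not injective on $H_1(\wt Y;\C)$.
\item If $A$ satisfies (a$_1$) or (b$_1$), is the union of all nonconstant entire curves in $\C^2\setminus A$ a pluripolar set?
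\end{enumerate}
\end{problem}

\end{document}
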